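\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sal}{\mathbb{S}}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\out}{\mathsf{Out}}
\newcommand{\aut}{\mathsf{Aut}}
\newcommand{\unt}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
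\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\one}{\mathbf{1}}

\title[Exponential fillings]{Exponential fillings for automorphisms of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the automorphism and outer automorphism groups of every right-angled Artin group have at most exponential Dehn function. The untwisted subgroup and its McCool subgroups satisfy exponential isoperimetric inequalities in all dimensions. The fillings rest on the fact that, for a suitable weight on conjugacy classes, all the shortest marked Salvetti complexes are strong collapses of a single spatial cube complex.
\end{abstract}

\maketitle

\section{Introduction}

The Dehn function of a finitely presented group counts the relations needed to reduce a word that represents the identity. It has been studied at length for the two classical families of automorphism groups. For $GL_n(\ZZ)$ it is at most exponential (\cite{gromov}, \cite{leuzinger}). This bound is attained for $n=3$ (\cite{echlpt}), while Young (\cite{young}) proved a quadratic bound for $n\geq 5$. For $\aut(F_n)$ and $\out(F_n)$, Hatcher and Vogtmann (\cite{hv}) proved exponential isoperimetric inequalities in every dimension. By work of Bridson and Vogtmann (\cite{bv95}, \cite{bv12}) and of Handel and Mosher (\cite{hm}), the Dehn function is exactly exponential when $n\geq 3$.

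The groups $\out(A)$, for $A$ a right-angled Artin group, interpolate between these two families. Laurence (\cite{laurence}) and Servatius (\cite{servatius}) gave generators for them, Day (\cite{day}) a finite presentation, and Day and Wade (\cite{daywade}) a finite classifying space for a subgroup of finite index. Charney, Stambaugh, and Vogtmann (\cite{csv}) built a contractible \emph{spine} $K$ on which the untwisted subgroup $\unt(A)$ acts properly and cocompactly, and Bregman, Charney, and Vogtmann (\cite{bcv}) extended it to an outer space for all of $\out(A)$.

To our knowledge, it has remained open whether the exponential bound shared by $GL_n(\ZZ)$ and $\out(F_n)$ holds for every $\out(A)$, or even for every $\unt(A)$. The proof of Hatcher and Vogtmann uses surgery on spheres in a $3$-manifold, for which no substitute is available. Peak reduction, which underlies \cite{day} and \cite{csv}, fills a loop of length $n$ among automorphisms whose size is exponential in $n$, but there can be doubly exponentially many of those.

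\bigskip

In this paper, we prove the exponential bound for all right-angled Artin groups. Our starting point is Abgrall's description (\cite{spatial}) of $K$ as the nerve of a category. Its objects are the \emph{spatial cube complexes} with untwisted markings, seen as actions of $A$ on $\cat$ cube complexes, and its arrows are \emph{strong collapses} of hyperplanes. A collapse simply deletes terms from a length function. This lets us produce objects and arrows of the category by linear optimization.

\begin{defi}[see Definition~\ref{defweight}]
Let $\cS$ be the set of minimal vertices of $K$, that is, of Salvetti complexes with untwisted markings. A \emph{weight} $\omega$ is a finitely supported non-negative function on the conjugacy classes of $A$. We write $\cS(\omega)$ for the set of $\sigma\in\cS$ that minimize the weighted sum of the lengths of these classes. The weight is \emph{admissible} if it is positive on every class that has length $1$ or $2$ in some element of $\cS(\omega)$.
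\end{defi}

\begin{customthm}{\ref{voronoi}}
To every admissible rational weight $\omega$ one can associate a vertex $Z(\omega)$ of $K$, depending only on $\cS(\omega)$, with a strong collapse onto each element of $\cS(\omega)$. If $\cS(\omega')\subseteq\cS(\omega)$, then there is a strong collapse $Z(\omega)\to Z(\omega')$.
\end{customthm}

Weights form a convex set, so a sphere in $K$ is easy to fill by a ball of weights. Cutting this ball according to the value of $\cS(\omega)$ gives a polytopal complex, and the theorem maps its barycentric subdivision simplicially to $K$. Since lengths are integers, the number of cells is polynomial in the lengths involved. This leads to our two main results.

\begin{customthm}{\ref{untwistedth}}
The group $\unt(A)$, and the stabilizer in $\unt(A)$ of any finite list of conjugacy classes, satisfy an exponential isoperimetric inequality in every dimension.
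\end{customthm}

\begin{customthm}{\ref{mainth}}
For every right-angled Artin group $A$, the Dehn functions of $\out(A)$ and $\aut(A)$ are at most exponential.
\end{customthm}

The statement about stabilizers appears to be new even for free groups. The bound is exact for many defining graphs, for instance as soon as three vertices have the same link (Corollary~\ref{sharp}). When $A$ has twists, we bound only the Dehn function of $\out(A)$, and not its higher-dimensional analogues.

Several ingredients have a history. Lemma~\ref{uncross} is a strict form of the inequality behind the Higgins--Lyndon lemma (\cite{hl}, \cite{csv}), and we use it as Gomory and Hu (\cite{gh}) uncross minimal cuts. The subdivision of the cone of weights is modelled on Venkov's reduction theory of quadratic forms (\cite{venkov}), and the count of its cells is a familiar device in parametric linear programming. The treatment of twists is a quantitative version of Day's factorization of an automorphism into an untwisted part and a product of twists (\cite{day}).

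\bigskip

Section 2 collects what we need about collapses, the spine, and fillings. Section 3 studies the shortest Salvetti complexes for a weight and constructs $Z(\omega)$. In Section 4 we fill spheres in the spine, and in Section 5 we add twists and prove the main theorem.

\section{Background}

Throughout, $\Gamma$ is a finite simple graph with non-empty vertex set $V$. We write $A$ for the associated right-angled Artin group and $\Sal$ for its Salvetti complex.

\subsection{Hyperplane collapses}

Distances in $\cat$ cube complexes are measured in the $1$-skeleton. We use freely that an edge path is geodesic exactly when it crosses no hyperplane twice, and that carriers of hyperplanes are convex. The distance between two convex subcomplexes is the number of hyperplanes separating them.

\begin{defi}[\cite{spatial}, Definitions~3.1, 3.3 and 5.4]
Let $A$ act freely and cocompactly on a $\cat$ cube complex $Z$, and let $\fH$ be an invariant set of hyperplanes. Crushing the edges dual to $\fH$ gives an equivariant map onto a $\cat$ cube complex whose hyperplanes are the remaining ones. This restriction quotient (\cite{cs}) is the \emph{collapse} of $\fH$. It is \emph{strong} if any two distinct hyperplanes of $\fH$ in the same orbit are separated by a hyperplane outside $\fH$.

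The action is \emph{Salvetti-like} if $Z/A$ is isomorphic to $\Sal$. It is \emph{cospatial}, and $Z/A$ is \emph{spatial}, if two conditions hold: $Z/A$ does not arise by subdividing another complex along a hyperplane, and each hyperplane survives in some strong collapse with Salvetti-like range.
\end{defi}

Spatial cube complexes are special (\cite{spatial}, Lemma~5.6). Hence, if $H$ is an orbit of hyperplanes in a cospatial action $Z$, collapsing all the other orbits yields a tree $T_H$. Write $\ell_Z$ and $\ell_H$ for the translation length functions of $Z$ and $T_H$. Every non-trivial element has a combinatorial axis in $Z$ (\cite{haglund}), and collapses send geodesics to geodesics. Therefore
\begin{equation}\label{additive}
\ell_Z=\sum_H\ell_H,
\end{equation}
and collapsing some orbits removes the corresponding terms from this sum.

\subsection{The untwisted spine}

Let $\Gamma^\pm$ be the graph on $V^\pm=V\sqcup V^{-1}$ in which $x$ and $y$ are adjacent when they commute and $y\neq x^{\pm1}$. Let $\lk(x)$ be the set of neighbours of $x$, and put $\st(x)=\lk(x)\cup\{x^{\pm1}\}$. By \cite{laurence} and \cite{servatius}, $\aut(A)$ is generated by graph automorphisms, inversions of generators, and the following two families.
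\begin{itemize}
\item For distinct $v,w\in V$ with $\st(v)\subseteq\st(w)$, the \emph{twist} $\theta_{v,w}$ sends $v$ to $vw$ and fixes the other generators. Its \emph{multiplier} is $w$.
\item For $c\in V$ and a component $C$ of $\Gamma^\pm\setminus\st(c)$, the automorphism $\lambda_{C,c}$ sends $x\in V$ to $c^{-i}xc^{j}$, where $i=\one_C(x^{-1})$ and $j=\one_C(x)$. Its \emph{multiplier} is $c$. It is a fold if $C$ is a single letter. Otherwise $C=C^{-1}$ and it is a partial conjugation.
\end{itemize}
Omitting the graph automorphisms gives subgroups of finite index $\aut^0(A)$ and $\out^0(A)$. Omitting the twists gives the \emph{untwisted subgroup} $\unt(A)\leq\out(A)$.

Let $\cS$ be the set of actions obtained from the standard action on $\widetilde\Sal$ by precomposing with an element of $\unt(A)$, up to equivariant isomorphism. When working at $\sigma\in\cS$, we identify its quotient with $\Sal$. Conjugacy classes then become cyclically reduced words in $V^\pm$, and $\ell_\sigma$ is their length. A cospatial action is \emph{untwisted} if it collapses onto an element of $\cS$.

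\begin{defi}[Cuts and Whitehead partitions]
Let $L$ be the link of a generator. An \emph{$L$-cut} is a union of components of $\Gamma^\pm\setminus L$. It \emph{splits} $x$ if it contains exactly one of $x$ and $x^{-1}$.

A \emph{Whitehead partition} $\bP$ with link $L$ is a partition of $V^\pm\setminus L$ into two $L$-cuts $P$ and $P^*$, its \emph{sides}, which have at least two elements each and split some $b$ with $\lk(b)=L$. Any such $b$ is a \emph{basepoint}. Two Whitehead partitions are \emph{compatible} if their basepoints are adjacent in $\Gamma^\pm$, or if a side of one is disjoint from a side of the other.
\end{defi}

\begin{thm}[\cite{csv}; \cite{spatial}, Sections~4 and 5]\label{spine}
The untwisted cospatial actions, up to equivariant isomorphism, are partially ordered by strong collapse. The associated simplicial complex $K$ is the spine. It is contractible and locally finite, and $\unt(A)$ acts on it properly and cocompactly. Moreover, the following hold for $\sigma\in\cS$.
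\begin{enumerate}
\item Each set $\Pi$ of pairwise compatible Whitehead partitions defines a vertex $\sigma^\Pi$ of $K$, whose hyperplane orbits are labelled by $V\sqcup\Pi$. For $\Pi'\subseteq\Pi$, collapsing $\Pi\setminus\Pi'$ is a strong collapse $\sigma^\Pi\to\sigma^{\Pi'}$.
\item Every collapse of a vertex of $K$ onto $\sigma$ has the form $\sigma^\Pi\to\sigma^\varnothing=\sigma$.
\item The hyperplane orbits of $\sigma^\Pi$ are in bijection with the edges of a finite graph, which has one component for each link. The collapse of a set of orbits has its range in $\cS$ if and only if this set is a maximal forest.
\end{enumerate}
\end{thm}

We will need the case of a single partition $\bP$ with link $L$. The complex $\sigma^{\bP}/A$ has two vertices $P$ and $P^*$, joined by an edge labelled $\bP$. A letter of $L$ labels a loop at each vertex. Any other letter $y$ labels an oriented edge from the side containing $y^{-1}$ to the side containing $y$. The hyperplane $\bP$ crosses exactly the hyperplanes with labels in $L$. Apart from $\sigma$, the Salvetti-like collapses of $\sigma^\bP$ are the actions $\sigma(\bP,b)$ obtained by collapsing the orbit labelled by a basepoint $b$. By \eqref{additive},
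\begin{equation}\label{move}
\ell_{\sigma(\bP,b)}=\ell_\sigma+\ell_\bP-\ell_b .
\end{equation}
Passing from $\sigma$ to $\sigma(\bP,b)$ changes the marking by a long-range Whitehead automorphism (\cite{csv}, Section~3).

Day proved that every untwisted automorphism is a product of long-range Whitehead automorphisms that has no peak with respect to a given tuple of conjugacy classes. When both ends of such a product minimize the total length, this length is constant along it. We use the result in the following form.

\begin{thm}[\cite{day}, Theorem~B]\label{peak}
Fix a finite list of conjugacy classes, with repetitions allowed. Any two elements of $\cS$ that minimize their total length are joined by a sequence of moves $\sigma\mapsto\sigma(\bP,b)$ passing only through minimizers.
\end{thm}

For a finite set $\cC$ of conjugacy classes, the \emph{McCool subgroup} $\unt(A;\cC)$ consists of the elements of $\unt(A)$ that fix each class in $\cC$.

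\begin{thm}[\cite{relative}, Theorem~8.2; see also \cite{corrigan}]\label{relativeth}
The group $\unt(A;\cC)$ acts properly and cocompactly on a contractible subcomplex of $K$.
\end{thm}

\subsection{Isoperimetric inequalities}

The \emph{volume} of a triangulated sphere or ball is its number of top-dimensional simplices.

\begin{defi}
A group \emph{satisfies an exponential isoperimetric inequality in dimension $k\geq1$} if it acts properly and cocompactly on a contractible simplicial complex $E$ with the following property. For some constant $C$, every simplicial map to $E$ from a $k$-sphere of volume $n$ extends simplicially to a $(k+1)$-ball of volume at most $C^n$.
\end{defi}

For $k=1$, this implies that the Dehn function is at most exponential. A homomorphism between finitely presented groups multiplies the area of words by at most a constant, and exponential bounds pass to retracts and to commensurable groups. A finitely generated nilpotent group has polynomial Dehn function, and its subgroups are at most polynomially distorted (\cite{gromov}, \cite{osin}).

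The following standard lemma lets us ignore bounded errors.

\begin{lm}\label{push}
Let $E\subseteq K$ be a contractible subcomplex on which a subgroup of $\unt(A)$ acts cocompactly. Let $B$ be a triangulated $(k+1)$-ball and let $h\colon B^{(0)}\to E^{(0)}$ be simplicial on $\partial B$. Assume that adjacent vertices have images at distance at most $r$ in $K$. Then $h$ extends to a simplicial map to $E$ on a subdivision of $B$ that leaves $\partial B$ unchanged and multiplies the volume by at most a constant depending on $E$, $k$ and $r$.
\end{lm}

\begin{proof}
Proceed by induction on the dimension of the simplices not contained in $\partial B$. Up to the group action, the boundary of such a simplex has been subdivided and mapped to $E$ in one of finitely many ways. For each of them, contractibility and relative simplicial approximation provide an extension, which we fix once and for all.
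\end{proof}

\section{Shortest Salvetti complexes}

In this section we show that the shortest elements of $\cS$ for an admissible weight are collapses of a common cospatial action.

\begin{defi}\label{defweight}
A \emph{weight} is a finitely supported function $\omega$ from the set of conjugacy classes of $A$ to $[0,\infty)$. For $\tau\in\cS$, put
\[\|\tau\|_\omega=\sum_x\omega(x)\ell_\tau(x),\]
and let $\cS(\omega)$ be the set of elements of $\cS$ minimizing this quantity.

For $\sigma\in\cS$, let $X_\sigma$ be the set of classes $x$ with $\ell_\sigma(x)\in\{1,2\}$. Its cardinality $m$ does not depend on $\sigma$. We abbreviate $\|\tau\|_{\one_{X_\sigma}}$ to $\|\tau\|_\sigma$. A weight $\omega$ is \emph{admissible} if $\cS(\omega)$ is non-empty and $\omega$ is positive on $X_\sigma$ for every $\sigma\in\cS(\omega)$.

Finally, let $\Lip(\sigma,\tau)$ be the supremum of $\ell_\tau(x)/\ell_\sigma(x)$ over the non-trivial classes $x$.
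\end{defi}

\begin{lm}[Short classes control all lengths]\label{control}
For all $\sigma,\tau\in\cS$ we have $\Lip(\sigma,\tau)\leq|V|\cdot\|\tau\|_\sigma$. Given $\sigma$ and $R$, only finitely many $\tau$ satisfy $\|\tau\|_\sigma\leq R$.
\end{lm}

\begin{proof}
Let $(g_v)_{v\in V}$ be a generating set for which $\sigma$ is the standard action, and assume $\|\tau\|_\sigma\leq R$. We work in the cube complex of $\tau$. For $g\in A$, let $\Min(g)$ be the set of vertices that $g$ moves by exactly $\ell_\tau(g)$. Let $Y_H(g)\subseteq T_H$ be the axis or the fixed subtree of $g$.

The distance between two vertices is the sum of the distances between their images in the trees $T_H$. By \eqref{additive}, a vertex lies in $\Min(g)$ if and only if its image in each $T_H$ lies in $Y_H(g)$. Thus $\Min(g)$ is convex.

Moreover, $\Min(g)$ meets both halfspaces of every hyperplane corresponding to an edge of $Y_H(g)$. Indeed, if $g$ is hyperbolic in $T_H$, an axis of $g$ crosses that hyperplane. If $g$ fixes the edge, it preserves both sides of the carrier. The nearest-point projections to these two convex subcomplexes are $1$-Lipschitz and commute with $g$, so they send $\Min(g)$ into itself.

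It follows that a hyperplane separating $\Min(g)$ from $\Min(h)$ gives an edge separating $Y_H(g)$ from $Y_H(h)$. When these subtrees are disjoint, $\ell_H(gh)$ is at least twice their distance (\cite{cm}). Summing over $H$, we find that the sets $\Min(g_v)$ are pairwise at distance at most $R/2$.

Now start from any vertex and project it successively to each $\Min(g_v)$. A hyperplane separating the projection of a vertex $p$ on $\Min(g_v)$ from $\Min(g_u)$ separates either $p$ or $\Min(g_v)$ from $\Min(g_u)$. So each projection increases the distance to $\Min(g_u)$ by at most $R/2$. The final vertex is within $(|V|-1)R/2$ of every $\Min(g_v)$, hence each $g_v$ moves it by at most $|V|R$. In other words, $\tau$ is the standard action precomposed by an automorphism that sends each $g_v$ to an element of length at most $|V|R$. Both statements follow.
\end{proof}

Fix $\sigma\in\cS$ and represent each conjugacy class $x$ by a cyclically reduced cyclic word. Give each occurrence of a letter $y$ two \emph{ends}: a front end labelled $y^{-1}$ and a back end labelled $y$. For a symmetric set $L\subseteq V^\pm$, delete the letters of $L$ and match the back end of each remaining letter with the front end of the next one. We say that matched ends are \emph{$L$-partners}. For an $L$-cut $P$, let $c_L(P,x)$ be the number of pairs of $L$-partners having exactly one label in $P$.

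Given a weight $\omega$, put $|P|_L=\sum_x\omega(x)c_L(P,x)$. For a hyperplane orbit $H$, put $|H|=\sum_x\omega(x)\ell_H(x)$. The next lemma is the usual Whitehead count (compare \cite{csv}, Section~6).

\begin{lm}\label{count}
If $P$ is a side of a Whitehead partition $\bP$ with link $L$, then $|P|_L=|\bP|$. If $\sigma\in\cS(\omega)$, then $|P|_L\geq|b|$ for every $L$-cut $P$ that splits a letter $b$ with $\lk(b)=L$.
\end{lm}

\begin{proof}
Lift the word for $x$ to a loop in $\sigma^\bP/A$ by inserting one edge labelled $\bP$ between each pair of $L$-partners lying on different sides. We claim that a lift of this loop to $\sigma^\bP$ is a geodesic line. It collapses to a geodesic of $\sigma$, so only hyperplanes labelled $\bP$ could be crossed twice. Between two closest such crossings, the path is geodesic and therefore stays in the carrier, so all its labels lie in $L$. However, a letter outside $L$ lies between any two inserted edges. This proves the claim, and $c_L(P,x)=\ell_\bP(x)$ follows.

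For the second statement, assume first that $P$ or its complement in $V^\pm\setminus L$ is a single letter. That letter is $b^{\pm1}$, and $c_L(P,x)$ counts the occurrences of $b^{\pm1}$ in $x$, so $|P|_L=|b|$. Otherwise $P$ is a side of a Whitehead partition $\bP$ with basepoint $b$, and $|\bP|\geq|b|$ by \eqref{move} and the minimality of $\sigma$.
\end{proof}

\begin{lm}[Uncrossing]\label{uncross}
Let $P$ be an $L$-cut and $Q$ an $L'$-cut with $P\cap L'=Q\cap L=\varnothing$. Then $P\setminus Q$ is an $L$-cut, $Q\setminus P$ is an $L'$-cut, and
\[|P\setminus Q|_L+|Q\setminus P|_{L'}\leq|P|_L+|Q|_{L'}.\]
The inequality is strict if $\omega$ is positive on $X_\sigma$, $P\cap Q\neq\varnothing$, and $P\cup Q\cup L\cup L'\neq V^\pm$.
\end{lm}

\begin{proof}
The neighbours of $I=P\cap Q$ lie in $(P\cup L)\cap(Q\cup L')=I\cup(L\cap L')$. Hence $I$ is both an $L$-cut and an $L'$-cut, which gives the first assertion.

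Fix a class $x$. Let $\varphi$ be the function on $V^\pm$ equal to $1$ on $P\setminus Q$, to $0$ on $I$, and to $-1$ elsewhere. Define $\psi$ in the same way with $Q\setminus P$. For an end $e$ with label in $I$, let $y_e$, $y'_e$ and $z_e$ be the labels of its partners for $L$, $L'$ and $L\cap L'$ respectively. Removing $I$ from $P$ changes $c_L(P,x)$ by $\sum_e\varphi(y_e)$, and removing it from $Q$ changes $c_{L'}(Q,x)$ by $\sum_e\psi(y'_e)$. We check that $\varphi(y_e)+\psi(y'_e)\leq0$ for each $e$. There are three cases.
\begin{itemize}
\item If $z_e\in L\setminus L'$, then $y'_e=z_e\notin Q$, so $\psi(y'_e)=-1$.
\item If $z_e\in L'\setminus L$, then $\varphi(y_e)=-1$ symmetrically.
\item Otherwise $y_e=y'_e=z_e$. The sum is $0$ if $z_e\in P\cup Q$, and $-2$ if not.
\end{itemize}
This proves the inequality for each class. Finally, take $r\in I$ and $s\notin P\cup Q\cup L\cup L'$. The class of $rs^{-1}$ belongs to $X_\sigma$, and the back end of $r$ contributes $-2$.
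\end{proof}

For $\sigma\in\cS(\omega)$, say that a Whitehead partition $\bP$ is \emph{tight at $\sigma$} if $\sigma(\bP,b)\in\cS(\omega)$ for some basepoint $b$. By \eqref{move}, this means that $|\bP|=|b|$.

\begin{lm}[Tight partitions are compatible]\label{tight}
If $\omega$ is admissible and $\sigma\in\cS(\omega)$, then any two partitions that are tight at $\sigma$ are compatible.
\end{lm}

\begin{proof}
Let $\bP$ and $\bQ$ have links $L$ and $L'$, and basepoints $a$ and $b$ with $|\bP|=|a|$ and $|\bQ|=|b|$. Assume that they are not compatible. Then $a\notin L'$, $b\notin L$, and the four \emph{quadrants} $P\cap Q$, $P\cap Q^*$, $P^*\cap Q$, $P^*\cap Q^*$ are non-empty. In particular, the inequality of Lemma~\ref{uncross} is strict whenever it applies to a side of $\bP$ and a side of $\bQ$.

Suppose first that $L\neq L'$, say $L'\not\subseteq L$. Every element of the non-empty set $L'\setminus L$ is adjacent to both $b$ and $b^{-1}$. So $L'\setminus L$, $b$ and $b^{-1}$ lie in one side of $\bP$, which we name $P^*$. Replacing $a$ by its inverse if necessary, assume $a\in P$, and name $Q^*$ the side of $\bQ$ containing $a$. The elements of $L\setminus L'$ are adjacent to $a$, hence lie in $Q^*$. Thus $P\cap L'=Q\cap L=\varnothing$. Moreover, $P\setminus Q$ splits $a$ and $Q\setminus P$ splits $b$. Lemmas~\ref{count} and \ref{uncross} now give the contradiction
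\[|a|+|b|\leq|P\setminus Q|_L+|Q\setminus P|_{L'}<|a|+|b|.\]

Suppose now that $L=L'$. Lemma~\ref{uncross} applies to all choices of sides, so any two opposite quadrants have total weight less than $|a|+|b|$. Arrange the quadrants in a square whose rows are the sides of $\bP$ and whose columns are the sides of $\bQ$. Each row has a quadrant that splits $a$, and each column has a quadrant that splits $b$. By Lemma~\ref{count}, none of the former is opposite to one of the latter. This forces the two quadrants splitting $a$ to form one diagonal, and the two splitting $b$ to form the other. Then $2|a|<|a|+|b|$ and $2|b|<|a|+|b|$, which is absurd.
\end{proof}

\begin{thm}\label{voronoi}
To every admissible rational weight $\omega$ one can associate a vertex $Z(\omega)$ of $K$, depending only on $\cS(\omega)$, with a strong collapse onto each element of $\cS(\omega)$. If $\cS(\omega')\subseteq\cS(\omega)$, then there is a strong collapse $Z(\omega)\to Z(\omega')$.
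\end{thm}

Here the identity map counts as a strong collapse. Admissibility cannot be dropped. In $F_2=\langle a,b\rangle$, a weight supported on the class of $a$ is minimized by the infinitely many roses with bases $(a,ba^j)$.

\begin{proof}
For $\sigma\in\cS(\omega)$, let $\Pi_\sigma$ be the set of partitions tight at $\sigma$. By Lemma~\ref{tight}, it defines a vertex $Z_\sigma=\sigma^{\Pi_\sigma}$. Every hyperplane orbit of $Z_\sigma$ survives in a collapse of $Z_\sigma$ onto an element of $\cS(\omega)$, namely $\sigma$ or some $\sigma(\bP,b)$.

We claim that $Z_\sigma$ does not depend on $\sigma$. A multiple of $\omega$ is a list of classes with repetitions, so by Theorem~\ref{peak} it suffices to compare $\sigma$ with a minimizer $\sigma'=\sigma(\bP,b)$.

By Theorem~\ref{spine}(2), $\sigma^\bP$ has the form $(\sigma')^{\bP'}$, and $\bP'$ is tight at $\sigma'$ because this action collapses onto $\sigma$. Hence $Z_{\sigma'}$ collapses onto $\sigma^\bP$ and then onto $\sigma$. Using Theorem~\ref{spine}(2) again, write $Z_{\sigma'}=\sigma^\Pi$.

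Let $\bQ\in\Pi$. There is a set of orbits $\fH$ with $\bQ\notin\fH$ whose collapse sends $Z_{\sigma'}$ onto some $\tau\in\cS(\omega)$. Both $\Pi$ and $\fH$ are maximal forests in the graph of Theorem~\ref{spine}(3). The path in $\fH$ joining the endpoints of $\bQ$ contains an edge $d$ that joins the two components of $\Pi\setminus\{\bQ\}$ containing these endpoints. Then $d\notin\Pi$, and exchanging $\bQ$ and $d$ in $\Pi$ and in $\fH$ gives two new maximal forests. By \eqref{additive}, their collapses have weighted lengths
\[\|\sigma\|_\omega+|\bQ|-|d|\qquad\text{and}\qquad\|\tau\|_\omega-|\bQ|+|d|.\]
Neither is less than the minimum, so $|\bQ|=|d|$. The first of these collapses is obtained from $\sigma^\bQ$ by collapsing $d$, so it is $\sigma(\bQ,d)$. Thus $\bQ$ is tight at $\sigma$.

We have shown that $\Pi\subseteq\Pi_\sigma$, so $Z_\sigma$ collapses onto $Z_{\sigma'}$. By symmetry the two vertices are equal, which proves the claim.

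Let $Z(\omega)$ be the common value of the $Z_\sigma$. Tightness is defined in terms of $\cS(\omega)$ alone. If $\sigma\in\cS(\omega')\subseteq\cS(\omega)$, every partition that is tight at $\sigma$ for $\omega'$ is tight for $\omega$, and Theorem~\ref{spine}(1) gives the collapse $Z(\omega)\to Z(\omega')$.
\end{proof}

\section{Fillings in the spine}

Fix a finite set $\cC$ of conjugacy classes. Let $E\subseteq K$ be the subcomplex given by Theorem~\ref{relativeth}, with $E=K$ if $\cC$ is empty. Let $\mu$ be the minimum over $\cS$ of the total length of $\cC$, and let $\cS_\cC$ be the set on which it is attained.

There are only finitely many $|\cC|$-tuples of cyclic words of total length $\mu$, so $\unt(A;\cC)$ has finitely many orbits in $\cS_\cC$. Hence $E$ and $\cS_\cC$ are at finite Hausdorff distance in $K$. For each vertex $Z$ of $E$, choose $\sigma_Z\in\cS_\cC$ at uniformly bounded distance from $Z$. Since $K$ is locally finite and cocompact, there is $R_0\geq2$ such that $\Lip(\sigma_Z,\sigma_{Z'})\leq R_0$ whenever $Z$ and $Z'$ are adjacent.

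The following estimate is finer than an isoperimetric inequality, and Section 5 will need its full strength.

\begin{pro}[Fillings are polynomial in the stretch]\label{fill}
For every $k\geq1$, there is a constant $c$ with the following property. Let $\Sigma$ be a triangulated $k$-sphere of volume $n$, and let $f\colon\Sigma\to E$ be simplicial. Let $R\geq2$ be an integer such that $\Lip(\sigma_{f(p)},\sigma_{f(q)})\leq R$ for all vertices $p,q$ of $\Sigma$. Then $f$ extends simplicially to a ball of volume at most $nR^c$.
\end{pro}

\begin{proof}
Constants in this proof may depend on $\Gamma$, $\cC$, $E$ and $k$, but not on $f$ or $R$. Let $B$ be the cone on $\Sigma$. Write $\sigma_p=\sigma_{f(p)}$ for a vertex $p$ of $\Sigma$, and assign any one of these actions to the apex. For all vertices $p,q$ of $B$, we have $\|\sigma_q\|_{\sigma_p}\leq2mR$.

First, we attach an admissible weight to each point of $B$. Put $M=2mR+2$, and let $\cR$ be the set of $\tau\in\cS$ such that $\|\tau\|_{\sigma_p}\leq(k+2)M$ for some vertex $p$. It is finite by Lemma~\ref{control}. Let $Y$ be the union of the sets $X_\tau$ for $\tau\in\cR$. Choose a rational $\varepsilon>0$ such that $\varepsilon\|\sigma_q\|_{\one_Y}\leq1$ for every vertex $q$. For a point $t\in B$ with barycentric coordinates $(t_p)$, set
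\[\omega_t=\sum_pt_p\one_{X_{\sigma_p}}+M\one_\cC+\varepsilon\one_Y .\]
For every $q$ we have $\|\sigma_q\|_{\omega_t}\leq M\mu+2mR+1<M(\mu+1)$. So any $\tau$ with $\|\tau\|_{\omega_t}\leq\|\sigma_q\|_{\omega_t}$ lies in $\cS_\cC$ and satisfies $\sum_pt_p\|\tau\|_{\sigma_p}<M$. At most $k+2$ coordinates of $t$ are non-zero, hence
\begin{equation}\label{somevertex}
\|\tau\|_{\sigma_p}\leq(k+2)M\quad\text{for some $p$ with $t_p>0$.}
\end{equation}
Thus $\cS(\omega_t)$ is a non-empty subset of $\cR\cap\cS_\cC$, and $\omega_t$ is admissible.

Next, we subdivide $B$. For $\tau\in\cR$, the function $t\mapsto\|\tau\|_{\omega_t}$ is affine on each simplex, with rational coefficients. Partition each open simplex according to the value of $\cS(\omega_t)$. The parts are the open cells of the polytopal subdivision determined by the minimum of these finitely many functions, and each of them contains a rational point. For a cell $e$, write $\cS(e)$ for the value of $\cS(\omega_t)$ on $e$, and $Z(e)$ for the corresponding vertex of $K$.

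If $e'$ is a face of $e$, then $\cS(e)\subseteq\cS(e')$ by continuity, and Theorem~\ref{voronoi} provides a strong collapse $Z(e')\to Z(e)$. Therefore $e\mapsto Z(e)$ defines a simplicial map
\[g\colon B'\to K\]
on the barycentric subdivision $B'$ of our polytopal complex. Each $Z(e)$ collapses onto an element of $\cS_\cC$, so the image of $g$ is at bounded distance from $E$.

We now bound the volume of $B'$. Let $\Delta$ be a closed simplex of $B$, and assume that $\tau\in\cS(\omega_t)$ for some $t\in\Delta$. Take $p$ as in \eqref{somevertex}. For every vertex $q$ of $\Delta$, Lemma~\ref{control} gives
\[\|\tau\|_{\sigma_q}\leq\Lip(\sigma_p,\tau)\,\|\sigma_p\|_{\sigma_q}\leq|V|(k+2)M\cdot2mR .\]
So the integer vector $(\|\tau\|_{\sigma_q})_{q\in\Delta}$ takes a number of values that is polynomial in $R$. If $\tau$ and $\tau'$ have the same vector, their affine functions on $\Delta$ differ by a constant. If each of them is minimal somewhere in $\Delta$, that constant is zero. Hence only polynomially many distinct affine functions attain the minimum on $\Delta$.

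A closed cell in $\Delta$ is the set of points of a face of $\Delta$ at which certain of these functions are all minimal. For dimension reasons, $k+2$ functions suffice to describe it. Thus the number of cells in $\Delta$, and the number of chains of cells, are polynomial in $R$. The volume of $B'$ is at most $n$ times a polynomial in $R$.

It remains to compare $g$ with $f$ on the boundary. Let $t$ lie in a simplex $\Delta$ of $\Sigma$, and let $\tau\in\cS(\omega_t)$. Comparing $\tau$ with $\sigma_q$ for a vertex $q$ of $\Delta$ gives $\sum_pt_p\|\tau\|_{\sigma_p}\leq2mR_0+1$. By Lemma~\ref{control}, $\tau$ belongs to a set of bounded cardinality at bounded distance from $f(\Delta)$. So $\Delta$ is cut into a bounded number of simplices of $B'$, and $g$ sends them at bounded distance from $f(\Delta)$.

Attach a collar $\Sigma\times[0,1]$ to $B'$, with the original triangulation of $\Sigma$ on its free end. Triangulate the collar by coning off the prisms $\Delta\times[0,1]$ in order of dimension. This adds a volume linear in $n$. Send the vertices of the free end to $E$ by $f$, the cone point of $\Delta\times[0,1]$ to a vertex of $f(\Delta)$, and each vertex of $B'$ to a vertex of $E$ closest to its image under $g$. Adjacent vertices have images at bounded distance, and Lemma~\ref{push} concludes the proof.
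\end{proof}

\begin{thm}\label{untwistedth}
The group $\unt(A)$, and the stabilizer in $\unt(A)$ of any finite list of conjugacy classes, satisfy an exponential isoperimetric inequality in every dimension.
\end{thm}

\begin{proof}
A $k$-sphere of volume $n$ is connected and has at most $(k+1)n$ vertices. Since $\Lip$ is submultiplicative, Proposition~\ref{fill} applies with $R=\lceil R_0\rceil^{(k+1)n}$.
\end{proof}

For $\phi\in\out(A)$, let $\Lip(\phi)$ be the largest factor, taken as a supremum, by which $\phi$ or $\phi^{-1}$ multiplies the length of a conjugacy class. This quantity is submultiplicative. It is bounded by the maximal length of the image of a generator under a representative of $\phi$ or its inverse.

\begin{cor}\label{words}
Fix a finite presentation of $\unt(A)$. There is a constant $c$ such that the following holds for all $R\geq2$. If a word of length $n$ represents the identity and all its prefixes $\phi$ satisfy $\Lip(\phi)\leq R$, then its area is at most $nR^c$.
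\end{cor}

\begin{proof}
Translate the standard action by the successive prefixes, and join consecutive translates by paths of bounded length in $K$. This gives a loop of length $O(n)$ to which Proposition~\ref{fill} applies, with $\cC=\varnothing$ and stretch $O(R^2)$. The action on $K$ is proper and cocompact, so a simplicial disc yields a van Kampen diagram whose area is larger by at most a constant factor.
\end{proof}

\section{Twists}

We now reduce a relation of length $n$ in $\out(A)$ to a relation in $\unt(A)$. The new relation is exponentially long, but its prefixes stretch lengths only exponentially in $n$, so Corollary~\ref{words} still gives a single exponential.

Write $\bar\phi$ for the action of an automorphism $\phi$ on $H_1(A)=\ZZ^V$. For $b\in V$, the set
\[V_b=\{c\in V\mid\st(b)\subseteq\st(c)\}\]
is a clique. Twists and inversions preserve each of the free abelian groups $\langle V_b\rangle$, so the subgroup of $\aut(A)$ that they generate embeds in $GL(\ZZ^V)$. Call a twist $\theta_{v,w}$ \emph{strict} if $\st(v)\neq\st(w)$. We single out two subgroups.
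\begin{itemize}
\item The subgroup $D$ is generated by the inversions and the non-strict twists. It is a direct product of groups $GL_j(\ZZ)$, one for each class of generators with the same star. Its Dehn function is at most exponential (\cite{gromov}, \cite{leuzinger}).
\item The subgroup $N$ is generated by the strict twists. It consists of the unipotent matrices whose off-diagonal entries are supported on the pairs $(w,v)$ with $\st(v)\subsetneq\st(w)$. It is nilpotent. By Gaussian elimination, the word length of $\nu\in N$ is bounded by a polynomial in its entries, and so is $\Lip(\nu)$.
\end{itemize}
For $b\in V$, let $W_b$ be the subgroup generated by the $\lambda_{C,c}$ with $c\in V_b$. Let $M_b$ be generated by these together with the twists $\theta_{x,c}$ for which $c\in V_b$ and $x\notin V_b$. All these twists are strict.

\begin{lm}\label{nilpotent}
The group $M_b$ is abelian and is normalized by $D$ and $N$. The group $G_b=M_bN$ is nilpotent and equal to $W_bN$. A product $\phi$ of $j$ generators of $W_b$ or their inverses satisfies $\Lip(\phi)\leq2j+1$.
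\end{lm}

\begin{proof}
Each generator of $M_b$ fixes the abelian group $\langle V_b\rangle$ pointwise, and multiplies each $x\in V$ on the left and on the right by at most one letter of this group. This shows that $M_b$ is abelian, and proves the last statement.

Conjugation by an inversion permutes the generators of $M_b$ and their inverses. Now let $\theta=\theta_{v,w}$ be any twist, and let $c\in V_b$. We conjugate the generators of $M_b$ by $\theta$.
\begin{itemize}
\item If $c\neq v$, then $\theta$ commutes with $\lambda_{C,c}$. It suffices to check this on $v$. If $v\in\lk(c)$, then $w\in\st(c)$ and $\lambda_{C,c}$ fixes $v$ and $w$. If $v\notin\st(c)$, then either $w\in\lk(c)$, or $v^{\pm1}$ and $w^{\pm1}$ lie in the same component of $\Gamma^\pm\setminus\st(c)$. The check is immediate in each case.
\item If $c=v$, then $w\in V_b$, and $\theta\lambda_{C,v}\theta^{-1}$ is given by the formula defining $\lambda_{C,v}$ with $vw$ as multiplier. It is the product of $\lambda_{C,v}$, of the $\lambda_{C',w}$ with $C'\subseteq C$, and of at most one more factor. That factor is $\theta_{x,w}^{\pm1}$, and it occurs when $C$ is a single letter $x$ or $x^{-1}$ lying in $\lk(w)$. In that case $\lk(x)\subseteq\lk(v)$, so $\st(x)\subseteq\st(w)$. Also $x\notin V_b$, since $x\notin\st(v)$.
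\item For $x\notin V_b$, the conjugate $\theta\,\theta_{x,c}\,\theta^{-1}$ equals $\theta_{x,c}\theta_{x,w}$ if $v=c$, equals $\theta_{x,c}\theta_{v,c}^{-1}$ if $w=x$, and equals $\theta_{x,c}$ otherwise. In the first case $w\in V_b$, and in the second $v\notin V_b$.
\end{itemize}
All these conjugates lie in $M_b$. The inverse of $\theta$ is conjugate to $\theta$ by an inversion, so $D$ and $N$ normalize $M_b$.

Order the generators of $M_b$ by increasing size of the star of the multiplier. Among twists with the same multiplier, order them by decreasing size of $\st(x)$. By the formulas above, conjugation by a strict twist multiplies each generator by strictly later ones. Thus the nilpotent group $N$ acts unipotently on $M_b$, and $G_b$ is nilpotent. Finally, $M_b=W_b(M_b\cap N)$ because $M_b$ is abelian, so $G_b=W_bN$.
\end{proof}

\begin{lm}[Twists can be read in homology]\label{read}
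Let $u$ be a product of automorphisms $\lambda_{C,c}^{\pm1}$, and let $\nu\in N$.
\begin{enumerate}
\item If $\theta_{v,w}$ is a twist, then $\bar u(w)=w$.
\item If $\theta_{v,w}$ is a strict twist, then $w$ has the same coefficient in $\bar\nu(v)$ and in $\bar u\bar\nu(v)$.
\end{enumerate}
\end{lm}

\begin{proof}
In homology, $\lambda_{C,c}$ moves a generator $x$ only if $x\neq c$ and $\lk(x)\subseteq\lk(c)$, and it then adds $\pm c$ to $x$.

$(1)$ Assume that $c\neq w$ and $\lk(w)\subseteq\lk(c)$. Then $v\in\lk(c)$, so $c\in\st(v)\subseteq\st(w)$. Hence $c\in\lk(w)\subseteq\lk(c)$, which is absurd. So no $\lambda_{C,c}$ moves $w$ in homology.

$(2)$ By $(1)$, $\bar u$ fixes $\bar\nu(v)-v$, so $\bar u\bar\nu(v)=\bar u(v)+\bar\nu(v)-v$. The vector $\bar u(v)$ is a combination of generators whose link contains $\lk(v)$. The generator $w$ is not among them, because $w\in\lk(v)$.
\end{proof}

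\begin{thm}\label{mainth}
For every right-angled Artin group $A$, the Dehn functions of $\out(A)$ and $\aut(A)$ are at most exponential.
\end{thm}

\begin{proof}
Fix finite presentations of $\out(A)$ (\cite{day}), of $\unt(A)$, of $D$, and of the groups $G_b$. Since $\out^0(A)$ has finite index, it suffices to bound the area in $\out(A)$ of a word $s_1\dots s_n$ in the generators of $\out^0(A)$ that represents the identity. We say that a quantity is \emph{moderate} if it is at most $C^n$ for a constant $C$ depending only on $\Gamma$ and these presentations. A polynomial in moderate quantities is moderate.

First, we move the letters of $D$ to the right. Let $d_i$ be the word formed by the letters of $s_1\dots s_i$ that are generators of $D$ or their inverses. Every other letter $s_i$ lies in $M_{b_i}$, where $b_i$ is its multiplier. As $D$ normalizes $M_{b_i}$, conjugating one letter at a time turns $d_is_id_i^{-1}$ into a word $x_i$ in the generators of $M_{b_i}$. Both the length of $x_i$ and the cost of this rewriting are moderate. When $s_i$ is a letter of $D$, let $x_i$ be empty and choose $b_i$ arbitrarily. At moderate cost, our word has become $x_1\dots x_nd_n$. In $\aut(A)$ we have
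\begin{equation}\label{prefix}
x_1\dots x_i=s_1\dots s_i\,d_i^{-1},
\end{equation}
and the right-hand side has length at most $2n$.

Next, we move the strict twists to the right. Put $\nu_0=1$. Using Lemma~\ref{nilpotent}, define $y_i\in W_{b_i}$ and $\nu_i\in N$ inductively by
\[\nu_{i-1}x_i=y_i\nu_i .\]
With $u_i=y_1\dots y_i$, we get $x_1\dots x_i=u_i\nu_i$. By \eqref{prefix}, the entries of $\bar u_i\bar\nu_i$ are moderate. By Lemma~\ref{read}, so are those of $\bar\nu_i$. Hence $\Lip(\nu_i)$ is moderate, and $\nu_i$ is represented by a word of moderate length in the generators of $N$.

It follows that $y_i=\nu_{i-1}x_i\nu_i^{-1}$ has moderate length in $G_{b_i}$. This group is nilpotent, so $y_i$ is represented by a word of moderate length in the generators of $W_{b_i}$, and the relation $\nu_{i-1}x_i=y_i\nu_i$ between these words has moderate area. At moderate cost, our word has become $y_1\dots y_n\nu_nd_n$.

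This word is trivial in $\out(A)$, so $\bar u_n\bar\nu_n=\bar d_n^{-1}$. The matrix $\bar d_n^{-1}$ is block diagonal for the classes of generators with the same star. Lemma~\ref{read}(2) therefore gives $\nu_n=1$, and we take the empty word for it. Then $\bar d_n^{-1}=\bar u_n$, and Lemma~\ref{read}(1) shows that $d_n$ is the identity on each class with at least two elements. Thus $d_n$ equals a product $d$ of at most $|V|$ inversions. Since $d_n$ has length at most $n$, replacing it by $d$ has moderate cost in $D$.

We are left with the word $y_1\dots y_nd$, which has moderate length and represents the identity in $\unt(A)$. By \eqref{prefix}, $u_i=s_1\dots s_id_i^{-1}\nu_i^{-1}$, so $\Lip(u_i)$ is moderate. Each prefix of our word is some $u_i$ followed by a prefix of $y_{i+1}$ or of $d$. By the last statement of Lemma~\ref{nilpotent}, $\Lip$ is moderate on all prefixes. Corollary~\ref{words} now shows that the area is moderate. This proves the theorem for $\out(A)$.

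For $\aut(A)$, consider the right-angled Artin group $A'=A_1*A_2$, where $A_1=A\times F_2$ and $A_2=\ZZ^2$. Its defining graph has two components and no isolated vertex. So each generator of $\out^0(A')$ has a representative preserving both $A_1$ and $A_2$. Such a representative is unique, because the normalizers of $A_1$ and $A_2$ intersect trivially. Restriction thus defines a homomorphism $\out^0(A')\to\aut^0(A_1)$.

In $A_1$, neither generator of $F_2$ is the multiplier of a twist, and the automorphisms $\lambda_{C,c}$ with $c\in F_2$ fix $A$. Hence $\aut^0(A_1)$ preserves $A$ and restricts to $\aut^0(A)$. The composition $\out^0(A')\to\aut^0(A)$ has a section, given by extending automorphisms by the identity. So $\aut^0(A)$ is a retract of $\out^0(A')$, and the first part applied to $A'$ concludes the proof.
\end{proof}

\begin{cor}\label{sharp}
Assume that at least three vertices of $\Gamma$ have the same link, or that some star is shared by exactly three vertices. Then the Dehn functions of $\aut(A)$ and $\out(A)$ are exactly exponential.
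\end{cor}

\begin{proof}
Let $A_0$ be the subgroup generated by all the vertices with the given link or star. It is either $F_j$ with $j\geq3$, or $\ZZ^3$. There are homomorphisms
\[\aut(A_0)\to\aut^0(A)\to\out^0(A)\to\out(A_0)\]
whose composition is the natural projection. The first extends automorphisms by the identity on the other generators, and the last is the factor map of \cite{gs}, Section~2.

In both cases, $\aut(A_0)$ has relations of length $O(n)$ whose images in $\out(A_0)$ have area exponential in $n$. For $\ZZ^3$ this is proved in \cite{echlpt}. For $F_j$, the relations used in \cite{bv12} to obtain the lower bound for $\out(F_j)$ come from $\aut(F_3)$. The images of these relations in the two middle groups must then have exponential area too. The upper bound is Theorem~\ref{mainth}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{spatial} A. Abgrall, \emph{Spatial cube complexes}, arXiv preprint, 2024.

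\bibitem{relative} A. Abgrall, \emph{Relative untwisted outer space for right-angled Artin groups}, arXiv:2503.09588.

\bibitem{bcv} C. Bregman, R. Charney, and K. Vogtmann, \emph{Outer space for RAAGs}, Duke Math. J. 172 (2023).

\bibitem{bv95} M. Bridson and K. Vogtmann, \emph{On the geometry of the automorphism group of a free group}, Bull. London Math. Soc. 27 (1995).

\bibitem{bv12} M. Bridson and K. Vogtmann, \emph{The Dehn functions of $Out(F_n)$ and $Aut(F_n)$}, Ann. Inst. Fourier 62 (2012).

\bibitem{cs} P.-E. Caprace and M. Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. 21 (2011).

\bibitem{csv} R. Charney, N. Stambaugh, and K. Vogtmann, \emph{Outer space for untwisted automorphisms of right-angled Artin groups}, Geom. Topol. 21 (2017).

\bibitem{corrigan} G. Corrigan, \emph{Outer space and finiteness properties for symmetric automorphisms of RAAGs, and generalisations}, arXiv:2503.05527.

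\bibitem{cm} M. Culler and J. Morgan, \emph{Group actions on $\mathbb{R}$-trees}, Proc. London Math. Soc. 55 (1987).

\bibitem{day} M. Day, \emph{Peak reduction and finite presentations for automorphism groups of right-angled Artin groups}, Geom. Topol. 13 (2009).

\bibitem{daywade} M. Day and R. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. 12 (2019).

\bibitem{echlpt} D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson, and W. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{gh} R. Gomory and T. C. Hu, \emph{Multi-terminal network flows}, J. Soc. Indust. Appl. Math. 9 (1961).

\bibitem{gromov} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem{gs} V. Guirardel and A. Sale, \emph{Vastness properties of automorphism groups of RAAGs}, J. Topol. 11 (2018).

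\bibitem{haglund} F. Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, Ann. Math. Qu\'ebec 47 (2023).

\bibitem{hm} M. Handel and L. Mosher, \emph{Lipschitz retraction and distortion for subgroups of $Out(F_n)$}, Geom. Topol. 17 (2013).

\bibitem{hv} A. Hatcher and K. Vogtmann, \emph{Isoperimetric inequalities for automorphism groups of free groups}, Pacific J. Math. 173 (1996).

\bibitem{hl} P. Higgins and R. Lyndon, \emph{Equivalence of elements under automorphisms of a free group}, J. London Math. Soc. 8 (1974).

\bibitem{laurence} M. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. 52 (1995).

\bibitem{leuzinger} E. Leuzinger, \emph{On polyhedral retracts and compactifications of locally symmetric spaces}, Differential Geom. Appl. 20 (2004).

\bibitem{osin} D. Osin, \emph{Subgroup distortions in nilpotent groups}, Comm. Algebra 29 (2001).

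\bibitem{servatius} H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989).

\bibitem{venkov} B. A. Venkov, \emph{On the reduction of positive quadratic forms}, Izv. Akad. Nauk SSSR Ser. Mat. 4 (1940).

\bibitem{young} R. Young, \emph{The Dehn function of $SL(n;\mathbb{Z})$}, Ann. of Math. 177 (2013).

\end{thebibliography}

\end{document}
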